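\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\Gm{\mathbb G_m}
\def\g{\mathfrak g}\def\bb{\mathfrak b}\def\h{\mathfrak h}\def\m{\mathfrak m}\def\s{\mathfrak s}
\def\OO{\mathcal O}\def\ZZ{\mathcal Z}\def\cA{\mathcal A}\def\cH{\mathcal H}
\def\sG{\mathsf G}\def\sB{\mathsf B}\def\sT{\mathsf T}\def\sP{\mathsf P}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Coordinate rings of Hessenberg varieties]{Coordinate rings of arbitrary Hessenberg varieties in opposite Schubert cells}
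\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Peterson, the quantum cohomology ring of the flag variety is the coordinate ring of the Peterson variety in the open opposite Schubert cell. Horiguchi and Shirato carried the resulting presentation over to regular nilpotent Hessenberg varieties of type $A$ by adding new quantum parameters. We extend it to every Lie type, every element of the Lie algebra, and every opposite Schubert cell. In type $A$ the result is explicit for every matrix over every field. For regular nilpotent elements, the presentation is valid over a ring exactly when the torsion primes of the group are invertible in it.

We also supply the topological side of Peterson's theorem for all regular nilpotent Hessenberg varieties. The new quantum parameters are Thom classes in the intersection cohomology of affine Schubert varieties of the Langlands dual group.
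\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hessenberg varieties were defined in general Lie type by De Mari, Procesi, and Shayman \cite{DPS}. They include the Springer fibers, the Peterson variety, and the toric variety of Weyl chambers. This paper is about the coordinate rings of their intersections with opposite Schubert cells.

Let $G$ be a reductive group with Lie algebra $\g$, Borel subgroup $B$, and Weyl group $W$. A lower ideal $I$ of positive roots determines the Hessenberg space $H=H(I)=\bb\oplus\bigoplus_{\beta\in I}\g_{-\beta}$. For $X\in\g$ and $w\in W$ consider the schemes
\[
\ZZ(X,H)=\{gB\in G/B\mid g^{-1}X\in H\},\qquad \ZZ(X,H)_w=\ZZ(X,H)\cap\Omega_w^\circ ,
\]
where $\Omega_w^\circ$ is the opposite Schubert cell. The Peterson variety is the case where $X=N$ is regular nilpotent and $I$ consists of the simple roots. Peterson found that the coordinate rings of its nonempty strata $\ZZ(N,H)_w$ are the quantum cohomology rings of the flag varieties of the dual group $G^\vee$. Proofs are in \cite{Ko2,Ri1} and, in general, in \cite{Ch}. For the full flag variety of type $A$, this ring has the presentation of Givental--Kim and Ciocan-Fontanine \cite{GK,CF}.

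Horiguchi and Shirato \cite[Theorem~1.1]{HS} generalized that presentation. Let $N$ be the nilpotent Jordan block of size $n$, and let $H$ be given by a Hessenberg function $h$. Add to $N$ a variable $y_{ij}$ in each position with $j\le i\le h(j)$, and let $E_1,\dots,E_n$ be the coefficients of the characteristic polynomial of the resulting matrix. Their theorem is
\begin{equation}\label{eq:HS}
\OO(\ZZ(N,H)_e)\cong\C[y_{ij}\mid j\le i\le h(j)]/(E_1,\dots,E_n).
\end{equation}
The $y_{ij}$ with $i>j$ are their quantum parameters, up to sign and indexing. The polynomials $E_i$ also occur in Fulton's work \cite{Fu}. Horiguchi has since treated a regular semisimple matrix \cite{H1} and obtained a version of \eqref{eq:HS} over $\Z$ \cite{H2}. These results concern type $A$, a regular element, and the open cell. Our main theorem removes all three restrictions.

\begin{theorem}\label{thm:A}
Let $G$ be a complex reductive group, let $X\in\g$ be arbitrary, and let $m$ be the dimension of its centralizer $\g^X$. After conjugating $X$, there are an affine subspace $\cA\subset\g$ containing $X$ and polynomials $E_1,\dots,E_m$ on $\cA$ such that, for every $H$ and every $w$,
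\[
\OO(\ZZ(X,H)_w)\cong\OO(\cA_{H,w})/\big(E_1-E_1(X),\dots,E_m-E_m(X)\big).
\]
Here $\cA_{H,w}$ is a bundle of affine subspaces of $\cA$ over a smooth affine variety $Y$, which may be empty. If $X$ is regular or $w=e$, then $\cA_{H,w}$ is an affine space or empty. If $X$ is regular, the $E_i$ are basic invariant polynomials of $\g$.
\end{theorem}

All these objects are constructed in Section~\ref{sec:main}. For $GL_n$ we do more: Theorem~\ref{thm:typeA} lists variables and relations for every matrix, every Hessenberg function, and every cell, over any field.

We next ask which coefficient rings are allowed. Let $G$ be split over $\Z$ and let $N$ be the sum of the simple root vectors. On the open cell, the variables of the presentation are the Cartan component $x$ of $g^{-1}N$ and its components $q_\beta$ in the spaces $\g_{-\beta}$.

\begin{theorem}\label{thm:B}
Let $k$ be a commutative ring. If the torsion primes of $G$ are invertible in $k$, then the presentation with $\operatorname{rank}G$ relations holds over $k$ for all $X\in N+\bb^-$, all $H$, and all $w$. Otherwise, for every $H$, the functions $x$ and $q_\beta$ fail to generate $\OO(\ZZ(N,H)_e)$. The quotient of this ring by the ideal they generate is always $CH^*(G_\C)\otimes k$, where $CH^*$ is the Chow ring.
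\end{theorem}

The proof also relates the other cells to quantum cohomology. In the coadjoint version, the cell attached to a parabolic subgroup carries a free deformation of $QH^*(G^\vee/P^\vee;\Z)$, with no prime inverted (Theorem~\ref{thm:QH}).

Peterson's theorem has a topological right-hand side, whereas that of \eqref{eq:HS} is defined only algebraically. Our last result closes this gap. Let $G$ be simple and adjoint over $\C$. For a dominant weight $\lambda$, let $O_\lambda$ be the $G^\vee[[z]]$-orbit of $z^{-\lambda}$ in the affine Grassmannian of $G^\vee$. With $2\rho$ the sum of the positive roots, convolution makes
\[
\mathcal I=\varinjlim_n IH^*(\overline O_{2n\rho};\C)
\]
a graded ring.

\begin{theorem}\label{thm:C}
Let $\beta$ be a positive root and $n$ large. Among the nonzero classes in $IH^*(\overline O_{2n\rho})$ supported on $\overline O_{2n\rho-\beta}$, there is a unique one of lowest degree up to a scalar, the \emph{Thom class} $\tau_\beta$. The line it spans in $\mathcal I$ is independent of $n$. For every lower ideal $I$ there is an isomorphism of graded rings
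\[
\OO(\ZZ(N,H(I))_e)\cong\mathcal I/(\tau_\beta\mid\beta\notin I),
\]
which sends each $q_\beta$ to a nonzero scalar times $\tau_\beta$.
\end{theorem}

Theorem~\ref{thm:global} recovers the whole projective scheme $\ZZ(N,H)$ in the same terms.

Several ideas are taken from earlier work. The slice argument is due to Kostant \cite{Ko1} for regular elements; see Gan--Ginzburg \cite{GG} for other nilpotent elements, and Abe--Crooks \cite{AC} for its use with Hessenberg varieties. The bases $Y$ are pieces of the fixed point varieties of De Concini--Lusztig--Procesi \cite{DLP}. The primes at which Kostant's slice in $\g$ breaks down are known case by case \cite{Sp,AFV}. Our argument is uniform, and passes through an integral form of a theorem of Akyildiz--Carrell \cite{AkC} (see also \cite{HR}). The identification of $\mathcal I$ with $\OO(\Omega_e^\circ)$ is a standard consequence of the geometric Satake equivalence (cf.\ \cite{BKK,LR}), and the stable stalks we use appear in \cite{FFKM}. The new point in Theorem~\ref{thm:C} is that the filtration of $\mathcal I$ by supports is given by monomials in the $q_\beta$.

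Section~\ref{sec:hess} fixes notation. We state the main theorem in Section~\ref{sec:main}, prove it in Section~\ref{sec:proof}, and treat type $A$ in Section~\ref{sec:typeA}. Sections~\ref{sec:hilb} and~\ref{sec:jac} prove Theorem~\ref{thm:B}, and Section~\ref{sec:gr} proves Theorem~\ref{thm:C}.

\section{Hessenberg varieties}\label{sec:hess}

This section sets up the schemes we study and records a lemma on gradings.

Let $G\supset B\supset T$ be a split reductive group over $\Z$ with a Borel subgroup and a split maximal torus. We keep these letters after base change to a commutative ring $k$. Points take values in arbitrary $k$-algebras, so all identifications below are scheme-theoretic. Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots, and simple roots, and let $U^-$ be the opposite maximal unipotent subgroup. Represent each $w\in W$ in $G(\Z)$ and put
\[
U_w=U^-\cap wBw^{-1},\qquad U^w=U^-\cap wU^-w^{-1}.
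\]
Multiplication $U^w\times U_w\to U^-$ is an isomorphism of schemes, and $\Omega_w^\circ=U^-wB/B\cong U^-/U_w\cong U^w$.

Let $V$ be $\g$ or $\g^*$. The usual definition of Hessenberg varieties takes $V=\g$. The two choices are isomorphic over $\Q$, but not always over $\Z$. Write $V=\h\oplus\bigoplus_{\alpha\in\Phi}kv_\alpha$, where $\h$ is the zero weight space and $v_\alpha$ generates the weight space of weight $\alpha$ over $\Z$. Let $x\colon V\to\h$ be the projection. For $\beta\in\Phi^+$, let $q_\beta$ be the coefficient of $v_{-\beta}$.

For a lower ideal $I$ of the poset $\Phi^+$, the \emph{Hessenberg space}
\[
H=H(I)=\{y\in V\mid q_\beta(y)=0\text{ for all }\beta\notin I\}
\]
is stable under $B$. For $X\in V$, the condition $g^{-1}X\in H$ defines a closed subscheme $\ZZ(X,H)$ of $G/B$. Over $\C$ its underlying variety is the Hessenberg variety, and it is reduced when $X$ is regular and $I\supset\Delta$ \cite{AFZ}.

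A \emph{graded affine space} over a ring $A$ is the total space $\Spec\Sym_A(C^*)$ of a finitely generated projective $A$-module $C$ on which $\Gm$ acts with positive weights.

\begin{lemma}\label{lem:graded}
A $\Gm$-equivariant morphism of graded affine spaces over $A$ is an isomorphism if its differential at the origin is an isomorphism.
\end{lemma}

\begin{proof}
The map of coordinate rings is graded and bijective on indecomposables. It is therefore surjective, by induction on the degree. In each degree it is a surjection between finitely generated projective modules of the same rank, so it is bijective.
\end{proof}

\section{The main theorem}\label{sec:main}

Here we define the polynomials $E_i$ and state the presentation over a general ring.

Let $\nu$ be a dominant cocharacter of $T$. It gives gradings $V=\bigoplus V_i$ and $\g=\bigoplus\g_i$. Let $L$ be the centralizer of $\nu$, and let $M\subset U^-$ be the product of the root groups of negative degree. Thus $\Lie M=\g_{<0}$ and $U^-=M\rtimes(L\cap U^-)$.

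\begin{definition}
An element $N\in V_2$ is \emph{good} over $k$ if $a\mapsto aN$ is injective on $\g_{<0}$ and $V_{<2}=\g_{<0}N\oplus\s$ for a submodule $\s$ with a homogeneous basis $s_1,\dots,s_m$.
\end{definition}

Let $N$ be good and put $\cA=N+V_{<2}$. This space is stable under $M$. Let $t\in\Gm$ act on $\cA$ by $y\mapsto t^2\nu(t)^{-1}y$, and on $M$ by conjugation by $\nu(t)^{-1}$. Both become graded affine spaces, with origins $N$ and $1$. By Lemma~\ref{lem:graded}, the action map is an isomorphism
\begin{equation}\label{eq:slice}
M\times(N+\s)\xrightarrow{\ \sim\ }\cA .
\end{equation}

\begin{definition}
The polynomials $E_1,\dots,E_m$ on $\cA$ are defined by the condition that $y$ lies in the $M$-orbit of $N+\sum_iE_i(y)s_i$.
\end{definition}

The $E_i$ are $M$-invariant and homogeneous of positive degree. They do not depend on $H$ or $w$. Given $H$ and $w$, put
\[
Y=\{l\in L\cap U^w\mid l^{-1}N\in wH\},\qquad A=\OO(Y).
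\]
With $l\in L(A)$ the tautological point, define over $A$
\[
\cH=l\big((wH)_{<2}\otimes A\big),\qquad M_w=l(M\cap U_w)l^{-1}.
\]
The group $M_w$ preserves $lwH$, which contains $N$. Hence $(\Lie M_w)N\subset\cH$. Since $\Lie M_w$ is a graded direct summand of $\g_{<0}\otimes A$ and $N$ is good, $(\Lie M_w)N$ is a graded direct summand of $V_{<2}\otimes A$, and so also of $\cH$. Choose a graded complement:
\begin{equation}\label{eq:C}
\cH=(\Lie M_w)N\oplus C.
\end{equation}
Let $\cA_{H,w}=N+C\subset Y\times\cA$.

\begin{theorem}\label{thm:main}
Let $N$ be good over $k$. For all $X\in\cA(k)$, all $H$, and all $w$, there is an isomorphism of $k$-algebras
\[
\OO(\ZZ(X,H)_w)\cong\Sym_A(C^*)/\big(E_1-E_1(X),\dots,E_m-E_m(X)\big),
\]
where the $E_i$ are restricted to $N+C$.
\end{theorem}

\begin{example}\label{ex:open}
Let $w=e$. Since $V_2\subset H$, we have $Y=L\cap U^-$ and $C=\cH$. The ring is the polynomial ring in the coordinates of $l\in L\cap U^-$ and $y\in H_{<2}$, modulo the relations $E_i(N+ly)=E_i(X)$. The relations for $H(I)$ come from those for $H=V$ by setting $q_\beta(y)=0$ for $\beta\notin I$.
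\end{example}

\begin{example}\label{ex:regular}
Let $\nu=2\rho^\vee$ be the sum of the positive coroots and $N=\sum_{\alpha\in\Delta}v_\alpha$. Then $M=U^-$ and $m=\operatorname{rank}G$. The scheme $Y$ is $\Spec k$ if $N\in wH$, and is empty otherwise. The function $x$ has degree $2$, and $q_\beta$ has degree $2\hgt\beta+2$.

Over $\Q$ the element $N$ is good, and restriction $\Q[V]^G\to\Q[N+\s]$ is an isomorphism \cite[Theorem~1.2]{Ko1}. So the $E_i$ are the restrictions of a system of basic invariants. For $G=GL_n$, $X=N$, and $w=e$, we recover \eqref{eq:HS}.
\end{example}

\begin{remark}
For $X=N$ the ring in Theorem~\ref{thm:main} is graded, and $A$ is its degree zero part. This base ring need not be a polynomial ring. Take $G_2$ over $\C$, let $\nu$ have values $0$ and $2$ on the short and long simple roots, and let $N\in\g_2$ be general. For $H=\bb$ and $w$ the long simple reflection, $Y$ consists of the three roots of a cubic. Hence $\ZZ(N,H)_w$ is disconnected, and its coordinate ring has no homogeneous presentation by variables of positive degree over $\C$.
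\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:A}}\label{sec:proof}

We first prove the presentation, and then show that over $\C$ it applies to every element.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every point of $\Omega_w^\circ$ has the form $ulwB$ with $u\in M$ and $l\in L\cap U^w$. Projecting along $U^-\to L\cap U^-$ shows that $l$ is unique. The element $u$ is then unique up to right multiplication by $l(M\cap U_w)l^{-1}$.

The point lies in $\ZZ(X,H)$ exactly when $y=u^{-1}X$ lies in $lwH$. The module $lwH$ is graded, and $y\in N+V_{<2}$. So the condition says that $l\in Y$ and $y\in N+\cH$.

By \eqref{eq:slice}, the map $u\mapsto u^{-1}X$ is an isomorphism from $M$ onto the subscheme of $\cA$ given by $E_i=E_i(X)$ for all $i$. Hence the points of $\ZZ(X,H)_w$ over $l\in Y$ are the $M_w$-orbits in
\[
\{y\in N+\cH\mid E_i(y)=E_i(X)\text{ for all }i\}.
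\]
By \eqref{eq:C} and Lemma~\ref{lem:graded} over $A$, the action map $M_w\times(N+C)\to N+\cH$ is an isomorphism. So each orbit has exactly one point in $N+C$. As the $E_i$ are $M_w$-invariant, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Borho--Kraft \cite{BK}, the closure of $\C^*GX$ contains a nilpotent element $N$ with $\dim\g^N=\dim\g^X$. An $\mathfrak{sl}_2$-triple through $N$ gives a cocharacter $\nu$ with $N\in\g_2$; we take $\nu$ trivial if $N=0$. After conjugation, $\nu$ is dominant. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}N$ is injective on $\g_{<0}$ and maps $\g_i$ onto $\g_{i+2}$ for $i\ge0$. So $N$ is good, and $\dim\s=\dim\g_0+\dim\g_1=\dim\g^N$.

The map $G\times\cA\to\g$ is submersive at $(1,N)$. Thus $G\cA$ contains a neighborhood of $N$, and meets $\C^*GX$. The set $G\cA$ is stable under nonzero scalars, because $t^2\nu(t)^{-1}$ preserves $\cA$. Therefore $X$ is conjugate to an element of $\cA$.

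The scheme $Y$ is the fiber over $N$ of the map
\[
(L\cap U^w)\times(wH)_2\to\g_2,\qquad(l,v)\mapsto lv.
\]
There are finitely many such maps, their sources are smooth, and $LN$ is dense in $\g_2$. By generic smoothness, all the $Y$ are smooth after we conjugate $N$ and $X$ by a general element of $L$. Now apply Theorem~\ref{thm:main} and Examples~\ref{ex:open} and~\ref{ex:regular}.
\end{proof}

\section{Arbitrary matrices in type $A$}\label{sec:typeA}

In type $A$ a variant of the argument gives explicit variables and relations, with no base $Y$.

Let $k$ be any commutative ring. Let $f_1,\dots,f_s\in k[z]$ be monic of positive degree, with $f_{a+1}\mid f_a$. Put $n_a=\deg f_1+\dots+\deg f_a$, $n=n_s$, and $\Sigma=\{n_1,\dots,n_s\}$. Give $\bigoplus_ak[z]/(f_a)$ the basis in which $e_{n_a-i}$ is the element $z^i$ of the $a$-th summand, for $0\le i<\deg f_a$. Let $X$ be the matrix of multiplication by $z$. Over a field, every matrix is conjugate to such an $X$.

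Let $N_\Sigma$ have entries $1$ in the positions $(j,j+1)$ with $j\notin\Sigma$, and $0$ elsewhere. Then $X\in N_\Sigma+\bb^-$, where $\bb^-$ is the space of lower triangular matrices. Let $h\colon[n]\to[n]$ be nondecreasing with $h(j)\ge j$, and let $H$ be the space of matrices vanishing in the positions with $i>h(j)$.

For a permutation $w$ put $v=w^{-1}$. Let $D$ be the set of pairs $i\ge j$ such that
\begin{enumerate}
\item[(i)] $v(i)\le h(v(j))$, and
\item[(ii)] $j-1\in\Sigma\cup\{0\}$ or $v(i)>v(j-1)$.
\end{enumerate}
Let $d$ be the number of pairs $i>j$ with $j\in\Sigma$ and $v(i)>v(j)$.

\begin{theorem}\label{thm:typeA}
The scheme $\ZZ(X,H)_w$ is empty unless $v(j)\le h(v(j+1))$ for all $j\notin\Sigma$. In that case
\[
\OO(\ZZ(X,H)_w)\cong k[t_1,\dots,t_d]\otimes\frac{k[y_{ij}\mid(i,j)\in D]}{\big(\text{entries of }f_a(y)e_{n_a}\mid1\le a\le s\big)},
\]
where $y$ is $N_\Sigma$ with the variable $y_{ij}$ added in each position $(i,j)\in D$.
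\end{theorem}

Let $\mathcal K$ be the space of tuples $c=(c_a)$ with $c_a\in e_{n_a}+\sum_{i>n_a}ke_i$. Let $\mathcal Y$ be the subscheme of $N_\Sigma+\bb^-$ given by $f_a(y)e_{n_a}=0$ for all $a$.

\begin{lemma}\label{lem:typeA}
The map $g\mapsto\big((ge_{n_a})_a,\,g^{-1}Xg\big)$ is an isomorphism $U^-\to\mathcal K\times\mathcal Y$.
\end{lemma}

\begin{proof}
For $y\in N_\Sigma+\bb^-$ and $c\in\mathcal K$, let $p(y,c)$ be the matrix sending $e_{n_a-i}$ to $y^ic_a$ for $0\le i<\deg f_a$. It lies in $U^-$. Moreover, $y\,p(y,c)=p(y,c)X$ if and only if $f_a(y)c_a=0$ for all $a$.

The divisibility assumption gives $f_a(X)c_a=0$ for every $c\in\mathcal K$. So the map in the statement lands in $\mathcal K\times\mathcal Y$, and $p(X,c)$ commutes with $X$. Put $\epsilon=(e_{n_a})_a$. For $(c,y)\in\mathcal K\times\mathcal Y$, the element $p(X,c)p(y,\epsilon)^{-1}$ is then a preimage of $(c,y)$. It is the only one, since any preimage $g$ satisfies $g\,p(y,\epsilon)=p(X,c)$.
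\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
Call $(i,j)$ an inversion if $i>j$ and $v(i)<v(j)$. The entries $u_{ij}$ at the inversions are coordinates on $U_w$. For an inversion $(i,j)$ and $g\in U^-$, put
\[
\theta_{ij}(g)=g_{ij}\quad\text{if }j\in\Sigma,\qquad\theta_{ij}(g)=(g^{-1}Xg)_{i,j+1}\quad\text{if }j\notin\Sigma.
\]
We claim that each coset $gU_w$ contains exactly one point at which all $\theta_{ij}$ vanish.

Regard $g\in U^-$ and $y\in N_\Sigma+\bb^-$ as independent, with $\deg g_{ij}=\deg u_{ij}=i-j$ and $\deg y_{ij}=i-j+1$. Attach to each inversion the function $(gu)_{ij}$ if $j\in\Sigma$, and $(u^{-1}yu)_{i,j+1}$ otherwise. It is homogeneous of degree $i-j$. At the origin, its linear term in $u$ is $u_{ij}$ in the first case, and $-u_{ij}$ or $-u_{ij}+u_{i+1,j+1}$ in the second. This linear system is triangular with diagonal entries $\pm1$. By Lemma~\ref{lem:graded}, these functions together with $g$ and $y$ are coordinates on the space of triples $(g,y,u)$. Setting $y=g^{-1}Xg$ proves the claim.

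Thus $\ZZ(X,H)_w$ is the subscheme of $U^-$ on which all $\theta_{ij}$ vanish and $y=g^{-1}Xg$ lies in $wHw^{-1}$. Under Lemma~\ref{lem:typeA}, the $\theta_{ij}$ with $j\in\Sigma$ cut $\mathcal K$ down to an affine space of dimension $d$. The other $\theta_{ij}$ set to zero the entries of $y$ that violate (ii). Finally, $y\in wHw^{-1}$ means that $N_\Sigma\in wHw^{-1}$ and that the entries violating (i) vanish.
\end{proof}

\begin{remark}
If $s=1$, the relations can be replaced by the coefficients of $\det(z-y)-f_1(z)$. This follows from the Cayley--Hamilton theorem, because $e_n,ye_n,\dots,y^{n-1}e_n$ is a basis.
\end{remark}

\begin{example}
Let $h=(2,3,3)$. For $f_1=z^3$ and $w=213$, the relation is $(z^2-y_{11}z-y_{21})(z-y_{33})-y_{31}=z^3$, which presents $QH^*(\mathbb P^2)$. For $(f_1,f_2)=(z^2,z)$ and $w=e$, the relations are $y_{11}+y_{22}$, $y_{21}+y_{22}^2$, $y_{32}(y_{22}+y_{33})$, and $y_{33}$. The ring is then $k[t_1,y_{22},y_{32}]/(y_{22}y_{32})$.
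\end{example}

\section{Hilbert series}\label{sec:hilb}

From now on $\nu$ and $N$ are as in Example~\ref{ex:regular}. In this section we show that the coordinate rings are free over the quantum parameters, already over $\Z$.

Let $P\supset B$ be a parabolic subgroup. Let $\Phi_P$ and $W_P$ be the root system and Weyl group of its Levi subgroup, and let $w_P\in W_P$ be the longest element. Put $\Psi=\Phi^+\setminus\Phi_P$. The group $U^{w_P}$ is the unipotent radical of the opposite parabolic subgroup. Over $\Z$, set
\[
S=\OO(\h),\qquad R^P=\OO(\h\times U^{w_P}).
\]
We regard $x$ and $q_\beta$ as functions of $(\xi,u)\in\h\times U^{w_P}$ by evaluating them at $u^{-1}(N+\xi)$. Give $\xi$ degree $2$, and give the coordinate of the root group of $-\beta$ degree $2\hgt\beta$. Then $q_\beta$ is homogeneous of degree $2\hgt\beta+2$.

\begin{proposition}\label{prop:free}
The ring $R^P$ is free of finite rank over the polynomial ring $S[q_\beta\mid\beta\in\Psi]$. It has a homogeneous basis with generating function
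\begin{equation}\label{eq:hilb}
\prod_{\beta\in\Psi}\frac{1-t^{2\hgt\beta+2}}{1-t^{2\hgt\beta}}.
\end{equation}
\end{proposition}

\begin{proof}
We first work over an algebraically closed field $K$. The subspace $H_P\subset V$ given by $q_\beta=0$ for $\beta\in\Psi$ is $P$-stable. So $Z=\{gP\mid g^{-1}N\in H_P\}$ is closed in $G/P$.

Suppose $uwP\in Z$ with $u\in U^-$. Taking the top degree component of $u^{-1}N\in wH_P$ gives $N\in wH_P$. Hence $w^{-1}\Delta\subset\Phi^+\cup\Phi_P$, which forces $w\in W_P$. Thus the projective scheme $Z$ lies in the affine open cell, and is finite. It is stable under $\nu(\Gm)$, so it is supported at the origin.

It follows that the coordinates of $\xi$ and the $q_\beta$ with $\beta\in\Psi$ are a homogeneous system of parameters of the polynomial ring $R^P\otimes K$. They form a regular sequence, the ring is free over them, and the quotient has Hilbert series \eqref{eq:hilb}.

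This series does not depend on $K$. So the corresponding quotient of $R^P$ is a free abelian group of finite rank. Homogeneous lifts of a homogeneous basis generate $R^P$ over $S[q_\beta\mid\beta\in\Psi]$, by induction on the degree. They are independent because they are so over $\overline\Q$.
\end{proof}

\section{Jacobian matrix and torsion primes}\label{sec:jac}

In this section a Jacobian computation lets us pass from $\Q$ to $\Z$.

Let $\sG\supset\sB\supset\sT$ be $G_\C$ if $V=\g$, and the complex dual group $G^\vee$ if $V=\g^*$, with the corresponding Borel subgroup and torus. In both cases $S=H^*_{\sT}(\mathrm{pt};\Z)$. For $\beta\in\Phi$, let $\bar\beta\in S$ be the corresponding root of $\sG$.

For any subset $J\subset\Phi^+$ put $R_J=R^B/(q_\beta\mid\beta\notin J)$. By Proposition~\ref{prop:free}, it is finite and free over $S[q_\beta\mid\beta\in J]$. For a lower ideal $I$, the ring $R_I$ is $\OO(\ZZ(N+\xi,H(I))_e)$ over the base $S$. Theorem~\ref{thm:main}, Example~\ref{ex:regular}, and Chevalley's restriction theorem give
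\begin{equation}\label{eq:borel}
R_\emptyset\otimes\Q\cong\Q[\xi,x]/\big(F(x)-F(\xi)\mid F\in S^W\big)\cong H_{\sT}^*(\sG/\sB;\Q).
\end{equation}
The second map is Borel's presentation. It sends the linear functions of $x$ to the equivariant Chern classes of the characters of $\sT$.

\begin{lemma}\label{lem:closure}
Let $\Lambda$ be a polynomial ring over $\Z$, and let $R$ be a finite free $\Lambda$-algebra.
\begin{enumerate}
\item If $R$ has an \'etale fiber over some point of characteristic $p$, then $R/pR$ is reduced.
\item If $R/pR$ is reduced for all primes $p$, then $R$ is the integral closure of $\Lambda$ in $R\otimes\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The discriminant is nonzero in $\Lambda/p\Lambda$. So the generic fiber of $R/pR$ is \'etale, and $R/pR$ embeds in it.

(2) If $a\in R$ and $a/p$ is integral over $\Lambda$, then a power of $a$ lies in $pR$. Hence $a\in pR$. The assertion follows by induction on the denominator.
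\end{proof}

\begin{lemma}\label{lem:reduced}
If $\sG$ is adjoint, then $R_J/pR_J$ is reduced for all $J$ and all primes $p$.
\end{lemma}

\begin{proof}
The derivative of $y=u^{-1}(N+\xi)$ along the left invariant vector field given by $a\in\Lie U^-$ is $-ay$. On $\Spec R_\emptyset$ we have $y=N+x$. For a root vector $e_{-\beta}$ we have $e_{-\beta}x=\pm\bar\beta(x)v_{-\beta}$, while $e_{-\beta}N$ involves only weights of height $1-\hgt\beta$. So on $\Spec R_\emptyset$ the Jacobian matrix of $(q_\beta)_{\beta\in\Phi^+}$ with respect to $u$ is triangular. Its determinant is $\pm\prod_{\beta>0}\bar\beta(x)$.

The square of this product is $W$-invariant. Since $R_\emptyset$ is torsion-free, \eqref{eq:borel} shows that the square equals $\prod_{\beta>0}\bar\beta(\xi)^2$. This is nonzero in $S/pS$, because the roots of an adjoint group are primitive characters. So the fiber over $q=0$ and the generic point of $\Spec S/pS$ is \'etale. Lemma~\ref{lem:closure}(1) applies.
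\end{proof}

\begin{proposition}\label{prop:integral}
The map \eqref{eq:borel} restricts to an isomorphism $R_\emptyset\cong H_{\sT}^*(\sG/\sB;\Z)$.
\end{proposition}

\begin{proof}
Suppose first that $\sG$ is adjoint. The Schubert classes are an $S$-basis of $H_{\sT}^*(\sG/\sB;\Z)$. Their restrictions to the fixed points form a triangular matrix whose diagonal entries are products of roots. So this algebra is split, and in particular \'etale, over the generic point of each $\Spec S/pS$. By Lemmas~\ref{lem:closure} and~\ref{lem:reduced}, both rings are the integral closure of $S$ in the ring \eqref{eq:borel}.

In general, let $S'\subset S$ be the subring generated by the roots. Both rings arise from the adjoint case by base change from $S'$ to $S$. For cohomology this follows from the Schubert basis. For $R_\emptyset$ it holds because the equivariant maps $\g\to\g_{\rm ad}$ and $\g^*\to\g_{\rm sc}^*$ are bijective on the nonzero weight spaces. The resulting isomorphism agrees with \eqref{eq:borel} on $S$ and on the $\bar\beta(x)$, and these generate over $\Q$.
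\end{proof}

The quotient of $H^*(\sG/\sB;\Z)$ by the Chern classes of the characters of $\sT$ is the Chow ring $CH^*(\sG)$ \cite{Gr}. Its positive degree part is finite, and the primes dividing its order are the \emph{torsion primes} of $\sG$ \cite{De}. For simply connected simple groups they are as follows: none in types $A$ and $C$; $2$ in types $B_{\ge3}$, $D_{\ge4}$, $G_2$; $2,3$ in types $F_4$, $E_6$, $E_7$; and $2,3,5$ in type $E_8$. Together with Theorem~\ref{thm:main}, the case $V=\g$ of the next statement gives Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:primes}
Over any ring $k$ and for any $H$, we have
\[
\OO(\ZZ(N,H)_e)/(x,q_\beta\mid\beta\in\Phi^+)\cong CH^*(\sG)\otimes k.
\]
The following conditions are equivalent.
\begin{enumerate}
\item The torsion primes of $\sG$ are invertible in $k$.
\item $N$ is good over $k$.
\item For one $H$, or equivalently for every $H$, the functions $x$ and $q_\beta$ generate the $k$-algebra $\OO(\ZZ(N,H)_e)$.
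\end{enumerate}
When they hold, the module $C$ in \eqref{eq:C} can be chosen free.
\end{theorem}

\begin{proof}
The quotient is $R_\emptyset/(\xi,x)\otimes k$, so the first assertion follows from Proposition~\ref{prop:integral}. By the grading, (3) holds exactly when $CH^{>0}(\sG)\otimes k=0$, which is (1). Theorem~\ref{thm:main} shows that (2) implies (3).

For the remaining assertions we may take $k$ to be $\Z$ with the torsion primes inverted, and then change the base. By (3) for $H=V$, the map $u\mapsto u^{-1}N$ is a closed embedding $U^-\to\cA$. Its differential $a\mapsto-aN$ is therefore split injective. Since $k$ is a principal ideal domain, the graded complements $\s$ and $C$ are free.
\end{proof}

The same method identifies the cells $\Omega_{w_P}^\circ$ with deformations of quantum cohomology. Let $\sP\subset\sG$ correspond to $P$.

\begin{theorem}\label{thm:QH}
Let $G$ be simple, $V=\g^*$, and $I\supset\Delta$. The $S$-algebra $\OO(\ZZ(N+\xi,H(I))_{w_P})$ is finite and free over $S[q_{w_P\alpha}\mid\alpha\in I\cap\Psi]$. Its quotient by the $q_{w_P\alpha}$ with $\alpha\in\Psi\setminus\Delta$ is $QH_{\sT}^*(\sG/\sP;\Z)$.
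\end{theorem}

\begin{proof}
The element $w_P$ permutes $\Psi$. The space $w_PH(I)$ contains $N$, $\h$, and $v_{-\beta}$ for $\beta\in\Phi^+\cap\Phi_P$. So the algebra is $R^P/(q_{w_P\alpha}\mid\alpha\in\Psi\setminus I)$, and freeness follows from Proposition~\ref{prop:free}. The quotient in question is the algebra $R$ for $I=\Delta$.

Chow \cite[Theorem~A]{Ch} proves Peterson's theorem after inverting the ratio of the squared root lengths. We use it over $\Q$, where the equivariant isomorphism $\g^*\to\g$ with $v_\alpha\mapsto\pm|\alpha|^2e_\alpha$ puts it in the following form (cf.\ \cite[Section~3]{Ri2}). There is an isomorphism of $S$-algebras $R\otimes\Q\cong QH_{\sT}^*(\sG/\sP;\Q)$ which sends the $q_{w_P\alpha}$, for $\alpha\in\Delta\cap\Psi$, to the quantum parameters up to sign.

As in Proposition~\ref{prop:integral}, we may assume that $\sG$ is adjoint. For $J=(\Phi^+\cap\Phi_P)\cup w_P(\Delta\cap\Psi)$ we have $\Spec R_J\cong\Spec R\times U_{w_P}$. So each $R/pR$ is reduced, by Lemma~\ref{lem:reduced}. The quantum cohomology ring is finite and free over $S[q]$. At $q=0$ it has an \'etale fiber in each characteristic, again by restriction to fixed points. By Lemma~\ref{lem:closure}, both rings are the integral closure of $S[q]$ in $R\otimes\Q$.
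\end{proof}

\section{Quantum parameters as Thom classes}\label{sec:gr}

We now prove Theorem~\ref{thm:C}. Let $k=\C$ and $V=\g$, with $G$ simple and adjoint.

For a tuple $\kappa=(\kappa_\beta)_{\beta\in\Phi^+}$ of nonnegative integers, put
\[
q^\kappa=\prod_\beta q_\beta^{\kappa_\beta},\qquad|\kappa|=\sum_\beta\kappa_\beta\beta,\qquad\#\kappa=\sum_\beta\kappa_\beta .
\]
As a function on $U^-$, the monomial $q^\kappa$ has degree $2\hgt|\kappa|+2\#\kappa$. For a weight $\lambda$ and a finite-dimensional $B$-module $\m$, let $\Gamma(\lambda,\m)$ be the $G$-module of regular maps $s\colon G\to\m$ with $s(gb)=\lambda(b)b^{-1}s(g)$. The module $\Gamma(\lambda)=\Gamma(\lambda,\C)$ is simple of lowest weight $-\lambda$ if $\lambda$ is dominant, and is zero otherwise.

In the affine Grassmannian $Gr=G^\vee((z))/G^\vee[[z]]$, the orbit $O_\lambda$ has dimension $2\hgt\lambda$. Its closure is the union of the $O_\mu$ with $\mu\le\lambda$ dominant. If $\lambda$ is regular, $O_\lambda$ is an affine bundle over $G^\vee/B^\vee$, with Poincar\'e polynomial $W(t)=\sum_wt^{2\ell(w)}$. Let $IC_\lambda$ be the intersection complex of $\overline O_\lambda$. We use three known facts.

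\begin{enumerate}
\item[(a)] (\cite{MV}) Cohomology is a tensor equivalence from $G^\vee[[z]]$-equivariant perverse sheaves on $Gr$, under convolution, to finite-dimensional $G$-modules. It sends $IC_\lambda$ to $\Gamma(\lambda)$. The cohomological degree is the weight of $2\rho^\vee$.
\item[(b)] (\cite{Gi1,Gi2}; see also \cite{YZ}) For two such sheaves, cohomology identifies $\Hom(\mathcal F,\mathcal F'[j])$, taken in the ordinary derived category, with the space of $\g^N$-linear maps $H^*(\mathcal F)\to H^*(\mathcal F')$ of degree $j$.
\item[(c)] (\cite{Lu,Ka}) For the inclusion $i$ of $O_\mu$, the cohomology sheaves of $i^!IC_\lambda[-\dim O_\mu]$ are constant. Their ranks have generating function
\[
m_{\lambda\mu}(t)=\sum_{w\in W}(-1)^{\ell(w)}\sum_{|\kappa|=w(\lambda+\rho)-\mu-\rho}t^{2\#\kappa}.
\]
For $i^*$ in place of $i^!$ one gets $m_{\lambda\mu}(t^{-1})$. If $\mu<\lambda$, then $t^2$ divides $m_{\lambda\mu}$.
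\end{enumerate}
When $\lambda=2n\rho$, the difference $\lambda-\mu$ is fixed, and $n$ is large, only $w=e$ contributes in (c).

The sheaf $IC_{2(n+n')\rho}$ occurs once in $IC_{2n\rho}*IC_{2n'\rho}$. Projection onto it gives a product
\[
IH^*(\overline O_{2n\rho})\otimes IH^*(\overline O_{2n'\rho})\to IH^*(\overline O_{2(n+n')\rho}),
\]
which we normalize by $1\cdot1=1$. The ring $\mathcal I$ is the limit under multiplication by $1\in IH^0(\overline O_{2\rho})$.

\begin{lemma}\label{lem:limit}
There is an isomorphism of graded rings $\mathcal I\cong\C[U^-]$. In each degree, the map $IH^*(\overline O_{2n\rho})\to\mathcal I$ is bijective for large $n$.
\end{lemma}

\begin{proof}
Let $f\in\Gamma(2\rho)$ be the lowest weight vector with $f|_{U^-}=1$. By (a), we may identify $IH^*(\overline O_{2n\rho})$ with $\Gamma(2n\rho)$ so that $1$ corresponds to $f^n$. By Schur's lemma, the product becomes multiplication of functions. The nonvanishing locus of $f$ in $G/B$ is $\Omega_e^\circ$. So restriction to $U^-$ exhibits $\C[U^-]$ as the increasing union of the $\Gamma(2n\rho)$. Both gradings are given by $2\rho^\vee$, shifted so that $f^n$ has degree zero.
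\end{proof}

Let $\Xi$ be a set of nonnegative integer combinations of simple roots which is closed under adding simple roots. Let $Z_n(\Xi)\subset\overline O_{2n\rho}$ be the union of the orbits $O_{2n\rho-\eta}$, over the $\eta\in\Xi$ with $2n\rho-\eta$ dominant. This is a closed subset. A class is \emph{supported} on it if its restriction to the complement is zero.

\begin{theorem}\label{thm:support}
In each fixed degree and for all large $n$, the classes in $IH^*(\overline O_{2n\rho})$ supported on $Z_n(\Xi)$ are exactly the elements of the ideal
\[
\mathfrak a_\Xi=\big(q^\kappa\ \big|\ |\kappa|\in\Xi\big)\subset\C[U^-].
\]
\end{theorem}

\begin{proof}
Put $\lambda=2n\rho$.

\smallskip\noindent\textbf{Claim 1. Each element of $\mathfrak a_\Xi$ is supported on $Z_n(\Xi)$ for all large $n$.}

Fix $j\ge0$. Let $\m$ be the span of the $q^\kappa$ with $\#\kappa=j$ and $|\kappa|\in\Xi$, regarded as polynomials on $\g$. The $q_\beta$ span the annihilator of $\bb$, and $q^\kappa$ has weight $|\kappa|$. So $\m$ is a $B$-module. Define
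\[
\ev\colon\Gamma(\lambda,\m)\to\Gamma(\lambda),\qquad\ev(s)(g)=s(g)(g^{-1}N).
\]
This map commutes with the centralizer of $N$, and it raises the weight of $2\rho^\vee$ by $2j$.

Filter $\m$ by $B$-submodules with one-dimensional quotients. Left exactness of $\Gamma(\lambda,-)$ shows that each simple constituent of $\Gamma(\lambda,\m)$ is some $\Gamma(\lambda-\eta)$ with $\eta\in\Xi$. So the perverse sheaf $\mathcal F$ corresponding to $\Gamma(\lambda,\m)$ is supported on $Z_n(\Xi)$. By (b), $\ev$ is induced by a morphism $\mathcal F\to IC_\lambda[2j]$. Hence its image consists of classes supported on $Z_n(\Xi)$.

Any regular map $U^-\to\m$ extends to an element of $\Gamma(2n\rho,\m)$ for all large $n$, by clearing its poles with a power of $f$. So for $\phi\in\C[U^-]$ and $q^\kappa\in\m$, the function $\phi q^\kappa$ lies in the image of $\ev$ for all large $n$. This proves Claim~1.

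\smallskip\noindent\textbf{Claim 2. In a fixed degree and for large $n$, the space of supported classes has dimension at most that of $\mathfrak a_\Xi$.}

Supported classes come from the cohomology of $IC_\lambda$ with supports in $Z_n(\Xi)$. We bound this by the sum of the contributions of the orbits. By (c), the orbit $O_\mu$ with $\mu=\lambda-\eta$ contributes at most
\[
t^{2\hgt\eta}\,m_{\lambda\mu}(t)\,P(O_\mu,t),
\]
where $P$ is the Poincar\'e polynomial. Only the finitely many $\eta$ with $2\hgt\eta$ at most the given degree matter. For these $\eta$ and large $n$, the weight $\mu$ is regular dominant, and the expression equals $W(t)\sum_{|\kappa|=\eta}t^{\deg q^\kappa}$. So the dimension is at most the relevant coefficient of
\[
W(t)\sum_{|\kappa|\in\Xi}t^{\deg q^\kappa}.
\]
By Proposition~\ref{prop:free} and \eqref{eq:borel}, $\C[U^-]$ is free over $\C[q_\beta\mid\beta\in\Phi^+]$ on a basis with generating function $W(t)$. So this series is the Hilbert series of $\mathfrak a_\Xi$. This proves Claim~2, and the two claims give the theorem.
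\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\Xi=\{\eta\mid\eta\ge\beta\}$, so that $Z_n(\Xi)=\overline O_{2n\rho-\beta}$ for large $n$. If $|\kappa|\ge\beta$, then $\deg q^\kappa\ge2\hgt\beta+2$, with equality only for $q^\kappa=q_\beta$. By Theorem~\ref{thm:support}, the supported classes of lowest degree are the multiples of $q_\beta$. Finally, $\OO(\ZZ(N,H(I))_e)=\C[U^-]/(q_\beta\mid\beta\notin I)$ by definition, and Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{remark}
The class $\tau_\beta$ has degree $2\hgt\beta+2$, while its support has real codimension $4\hgt\beta$. If $\beta$ is not simple, $\tau_\beta$ therefore maps to zero in the ordinary homology of $\overline O_{2n\rho}$. After localization, $QH^*(G^\vee/B^\vee)$ is the ordinary homology of $Gr$ \cite{LS}. This accounts for the absence of the non-simple parameters from quantum cohomology. We do not claim a Gromov--Witten interpretation of these parameters.
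\end{remark}

We end with the projective version. Let $\mathcal L$ be the ample line bundle on $G/B$ with $H^0(\mathcal L^n)=\Gamma(2n\rho)$.

\begin{theorem}\label{thm:global}
For $\beta\in\Phi^+$ and large $n$, the space $\Hom(IC_{2n\rho-\beta},IC_{2n\rho}[2])$ is one-dimensional. Let $\iota_\beta\colon IH^*(\overline O_{2n\rho-\beta})\to IH^*(\overline O_{2n\rho})$ be induced by a generator. For every $I$ and large $n$ there are isomorphisms, compatible with products,
\[
H^0\big(\ZZ(N,H(I)),\mathcal L^n\big)\cong IH^*(\overline O_{2n\rho})\Big/\sum_{\beta\notin I}\operatorname{im}\iota_\beta .
\]
\end{theorem}

\begin{proof}
Put $\lambda=2n\rho$ and $\mu=\lambda-\beta$. Filter the Hom space by orbits and use (c). Its dimension is at most the coefficient of $t^2$ in $\sum_{\sigma\le\mu}P(O_\sigma,t)\,m_{\mu\sigma}(t)\,m_{\lambda\sigma}(t)$. The terms with $\sigma<\mu$ are divisible by $t^4$, and $m_{\lambda\mu}=t^2+\cdots$. So the dimension is at most one.

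Let $\m$ be the span of the $q_\beta$ with $\beta\notin I$. It is the annihilator of $H(I)$, so it is a $B$-module. By Serre's vanishing theorem, the left-hand side above is the cokernel of $\ev\colon\Gamma(\lambda,\m)\to\Gamma(\lambda)$ for large $n$. All $\lambda-\beta$ are dominant, so the Borel--Weil--Bott theorem gives $\Gamma(\lambda,\m)=\bigoplus_{\beta\notin I}\Gamma(\lambda-\beta)$.

The lowest weight vector of the summand $\Gamma(\lambda-\beta)$ is constant on $U^-$, and its value is a nonzero vector of weight $\beta$ in $\m$. So $\ev$ sends it to a nonzero multiple of $q_\beta$. By (b), the restriction of $\ev$ to this summand comes from a nonzero element of $\Hom(IC_{\lambda-\beta},IC_\lambda[2])$. Taking $I=\emptyset$ shows that this space is one-dimensional for every $\beta$. For general $I$, the restriction is then a nonzero multiple of $\iota_\beta$, which proves the formula.
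\end{proof}

\end{document}
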